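\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sP}{\ensuremath{\#\mathrm{P}}}
\newcommand{\iso}{\operatorname{iso}}
\newcommand{\cov}{\operatorname{cov}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{Complexity of the Edge Elimination Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complexity of evaluating the edge elimination polynomial $\xi(G;x,y,z)$ at every point with complex algebraic coordinates. This answers a question of Averbouch, Godlin and Makowsky. The evaluation takes polynomial time on one surface, on one line, and at eleven further points, and it is \sP-hard everywhere else. If the input is required to be planar, exactly two more lines become tractable.

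On the plane $z=0$ this is the known classification for the Tutte polynomial. Off that plane, and away from the line that counts perfect matchings, hardness already holds for simple planar bipartite graphs of bounded degree. We work out the consequences for the bivariate chromatic polynomial, the edge cover polynomial, and the boolean number.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{agm-wg, agm}, Averbouch, Godlin and Makowsky studied the graph invariants that obey a linear recurrence in three operations on an edge $e$. These are the deletion $G-e$, the contraction $G/e$, and the extraction $G\dagger e$, which removes both endpoints of $e$. They showed that the most general such invariant is the \emph{edge elimination polynomial} $\xi(G)=\xi(G;x,y,z)$. It is multiplicative over disjoint unions, takes the value $x$ on a single vertex, and satisfies
\begin{equation}\label{eq:recurrence}
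\xi(G)=\xi(G-e)+y\,\xi(G/e)+z\,\xi(G\dagger e).
\end{equation}
Its specializations include the Tutte, matching, independence and edge cover polynomials, and the bivariate chromatic polynomial of Dohmen, P\"onitz and Tittmann \cite{dpt}.

The same authors asked for the points $(x,y,z)$ at which $\xi$ can be evaluated in polynomial time. On the plane $z=0$, where $\xi$ is a form of the Tutte polynomial, the answer is given by theorems of Jaeger--Vertigan--Welsh \cite{jvw} for general graphs and of Vertigan \cite{vertigan} for planar graphs. Makowsky \cite{zoo} conjectured that many graph polynomials resemble the Tutte polynomial in being hard at almost every point. Hoffmann \cite{hoffmann} supported this by proving that $\xi$ is \sP-hard at the rational points outside a set of dimension two, and he also treated rational points of the bivariate chromatic polynomial. To our knowledge these are the strongest earlier results on the question. Hoffmann's argument for $\xi$ replaces each edge by $k$ parallel copies. This turns $y$ into $(1+y)^k-1$, so it produces only finitely many values of $y$ when $1+y$ is zero or a root of unity.

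In this paper we answer the question at every complex algebraic point, both for general graphs and for planar graphs. The classification is Theorem~\ref{thm:main}. Off the plane $z=0$, the tractable points form the surface $z=-xy$, on which $\xi$ is trivial, together with the four points $(1+h,-2,2h)$ with $h^4=1$. For planar graphs one must add the line $x=y=0$. At every other point with $z\ne0$, the problem is \sP-hard even for simple planar bipartite graphs of bounded degree.

We work with an expansion of $\xi$ over induced subgraphs, in which each omitted vertex carries a fixed weight. If these weights could be chosen freely, then one could count independent sets (Proposition~\ref{prop:independent}). Attaching a rooted graph to a vertex rescales its weight, and a single scaling factor of infinite order is enough to simulate all weights. The main step is Theorem~\ref{thm:rigid}, which shows that, where the expansion is nondegenerate, such a factor exists except possibly at the four points above. At those points $\xi$ is a quadratic Gauss sum, and it is well known how to evaluate these efficiently.

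The use of gadgets and interpolation goes back to Valiant \cite{valiant-enum} and was developed for sparse and planar graphs by Vadhan \cite{vadhan}. Bl\"aser and Hoffmann \cite{bh} used pendant gadgets in this way for the interlace and independence polynomials. When $x+z/y$ is a positive integer, $\xi$ is the partition function of a spin system with vertex weights, and related dichotomies for such functions appear in \cite{ccl, clx}. Our proof does not require this integrality.

\section{Background}\label{sec:background}

\subsection{The edge elimination polynomial}
Let $G=(V,E)$ be a finite graph. For $A\subseteq E$, let $\iso(A)$ be the number of isolated vertices of $(V,A)$, and let $\cov(A)$ be the number of its other components. The solution of \eqref{eq:recurrence} found in \cite{agm} can be written, as in \cite{trinks}, in the form
\begin{equation}\label{eq:subset}
\xi(G;x,y,z)=\sum_{A\subseteq E}x^{\iso(A)}\,(xy+z)^{\cov(A)}\,y^{|A|-\cov(A)},
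\end{equation}
with the convention $0^0=1$. The reader may take \eqref{eq:subset} as the definition.

The sum simplifies on three surfaces. If $xy+z=0$, then $\xi(G)=x^{|V|}$. If $y=0$, then only matchings $M$ contribute, and
\begin{equation}\label{eq:matching}
\xi(G;x,0,z)=\sum_{M}x^{|V|-2|M|}z^{|M|}.
\end{equation}
If $z=0$ and $xy\neq0$, then
\begin{equation}\label{eq:tutte}
\xi(G;x,y,0)=x^{k(G)}\,y^{|V|-k(G)}\;T(G;\,1+x/y,\,1+y),
\end{equation}
where $T$ is the Tutte polynomial and $k(G)$ is the number of components of $G$.

\subsection{Evaluation problems}
Throughout the paper, $x,y,z$ are fixed algebraic numbers, and $K=\Q(x,y,z)\subset\mathbb C$. \emph{Evaluating $\xi$} means computing $\xi(G;x,y,z)\in K$ exactly from an input graph $G$. Input graphs have no loops, and they may have parallel edges unless they are called simple. Hardness refers to polynomial-time Turing reductions. We write $i=\sqrt{-1}$ and $\omega=e^{2\pi i/3}$.

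We will need the following known results.

\begin{thm}[\cite{jvw, vertigan}]\label{thm:tutte}
Let $X$ and $Y$ be algebraic numbers. Computing $T(G;X,Y)$ takes polynomial time if $(X-1)(Y-1)=1$, or if $(X,Y)$ is one of
\[
(1,1),\ (-1,-1),\ (0,-1),\ (-1,0),\ (i,-i),\ (-i,i),\ (\omega,\omega^2),\ (\omega^2,\omega),
\]
and it is \sP-hard otherwise. For planar graphs the same statement holds once the curve $(X-1)(Y-1)=2$ is added to the polynomial-time cases.
\end{thm}

\begin{thm}[\cite{vadhan}]\label{thm:vadhan}
Counting independent sets and counting matchings are both \sP-hard for simple planar bipartite graphs of bounded degree.
\end{thm}

\begin{thm}[\cite{valiant, kasteleyn}]\label{thm:perfect}
Counting perfect matchings is \sP-hard in general, and takes polynomial time for planar graphs.
\end{thm}

\subsection{Vertex weights}\label{subsec:weights}
From here until the end of Section~\ref{sec:rooted} we stay off the three surfaces above, so that $yz(xy+z)\neq0$. Set
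\[
q=x+z/y\qquad\text{and}\qquad h=-z/y.
\]
Then $q$, $h$ and $y$ are all nonzero, and $x=q+h$.

\begin{defn}
A \emph{state} of $G$ is a pair $(U,A)$, where $U\subseteq V$ and $A$ is a set of edges with both endpoints in $U$. The vertices in $U$ are \emph{present} and the others are \emph{absent}. Given vertex weights $t=(t_v)_{v\in V}$, the \emph{weight} of the state is
\[
q^{k(U,A)}\,y^{|A|}\prod_{v\notin U}t_v,
\]
where $k(U,A)$ is the number of components of the graph $(U,A)$. Let $\Xi(G,t)$ be the sum of the weights of all states.
\end{defn}

\begin{lem}\label{lem:states}
If $t_v=h$ for every vertex $v$, then $\Xi(G,t)=\xi(G)$.
\end{lem}

\begin{proof}
The term of $A$ in \eqref{eq:subset} equals $(q+h)^{\iso(A)}q^{\cov(A)}y^{|A|}$. Expanding the first factor amounts to deciding which isolated vertices of $(V,A)$ are absent.
\end{proof}

\subsection{Rooted graphs and links}
We use two kinds of gadgets, having one and two \emph{terminal} vertices respectively. In both cases, the \emph{reduced weight} of a state is its weight with the factor $t_v$ omitted for each absent terminal $v$, and the factor $q$ omitted for each component containing a terminal.

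Suppose that a gadget meets the rest of a graph only in its terminals. Then the weight of a state of the whole graph is the reduced weight of its restriction to the gadget, times a second factor. That factor depends on the restriction only through which terminals are present and whether the restriction connects them. All of our gadget calculations rest on this observation.

\begin{defn}
A \emph{rooted graph} $H$ is a graph with one terminal, its \emph{root}, and with all vertex weights equal to $h$. Let $a(H)$ be the total reduced weight of the states in which the root is absent, and let $b(H)$ be that of the states in which it is present. If these are not both zero, the \emph{ratio} of $H$ is $b(H)/a(H)\in K\cup\{\infty\}$.
\end{defn}

To \emph{attach} $H$ at a vertex $v$ of another graph is to identify the root of a new copy of $H$ with $v$. In the sum over the states of that graph, this inserts a factor $a(H)$ when $v$ is absent and a factor $b(H)$ when $v$ is present.

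\begin{defn}
A \emph{link} is a vertex-weighted graph with two terminals that are exchanged by a weight-preserving automorphism. Its \emph{signature} $(s_0,s_1,s_2,s_3)$ lists the total reduced weight of the states in which, respectively,
\begin{itemize}
\item both terminals are absent,
\item the first terminal is present and the second is absent,
\item both terminals are present and lie in different components, and
\item both terminals are present, with no condition on their components.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:links}
Signatures have the following properties.
\begin{enumerate}[(a)]
\item An edge has signature $(1,1,1,1+y)$. A path with two edges, whose middle vertex has weight $u-q$, has signature
\[
(u,\ u+y,\ u+2y,\ u+2y+y^2).
\]
\item Joining links in parallel multiplies their signatures coordinatewise.
\item Take a link with all vertex weights equal to $h$, attach a rooted graph $H$ at its second terminal, and root the result $H'$ at the first terminal. Then
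\begin{align*}
a(H')&=h\,s_0\,a(H)+q\,s_1\,b(H),\\
b(H')&=h\,s_1\,a(H)+\bigl((q-1)s_2+s_3\bigr)\,b(H).
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
The signature of an edge is immediate. In the path, the middle vertex contributes $(u-q)+q$ when no edge is used. Each edge to a present terminal can be used alone, contributing $y$. Using both edges contributes $y^2$ and connects the terminals. This proves (a). For (b), note that a state of a parallel join separates the terminals exactly when each of its restrictions does.

In (c), the first summand in each line accounts for the states in which the second terminal is absent. When it is present, its component contributes $q$ unless that component contains the root. If the root is absent this gives $qs_1$, and if the root is present it gives $qs_2+(s_3-s_2)$.
\end{proof}

\section{From independent sets to vertex weights}\label{sec:independent}

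In this section we show that $\Xi$ counts independent sets when the vertex weights are chosen suitably. We need a link that forbids its two terminals from being present together. It is built in two stages: the first cancels the states that connect the terminals, and the second cancels the remaining states in which both are present.

\begin{lem}\label{lem:forbid}
There is a link with weights in $K$ whose signature is $(c_0,c_1,0,0)$, with $c_0c_1\neq0$. Its graph consists of two $4$-cycles sharing one vertex, and its terminals are the two vertices opposite to the shared one.
\end{lem}

\begin{proof}
Put $s=-4y-y^2$, and let $u$ be an integer. Join in parallel two paths as in Lemma~\ref{lem:links}(a), with parameters $u$ and $s-u$. Writing $p=u(s-u)$, the signature of this $4$-cycle is given by
\[
s_0=p,\qquad s_1=p+ys+y^2,\qquad s_2=p+2ys+4y^2,
\]
and $s_3=s_2+y^2(s+4y+y^2)=s_2$. The four quantities
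\[
s_1,\qquad s_2,\qquad s_1^2+s_0s_2,\qquad s_1^2-s_0s_2=(ys+y^2)^2-2y^2p
\]
are nonconstant polynomials in $p$. Since $p$ takes infinitely many values, we can fix $u$ so that none of them vanishes.

Now join two copies of this link in series, and give the shared vertex the weight $t$. The states that connect the terminals of either copy have total reduced weight $s_3-s_2=0$, so they may be ignored. The shared vertex then contributes $t$ when it is absent and $q$ when it is present. The new signature is therefore
\[
\bigl(ts_0^2+qs_1^2,\ \ ts_0s_1+qs_1s_2,\ \ ts_1^2+qs_2^2,\ \ ts_1^2+qs_2^2\bigr).
\]
Taking $t=-qs_2^2/s_1^2$ makes the last two entries zero, and leaves
\[
c_0=\frac{q\,(s_1^2-s_0s_2)(s_1^2+s_0s_2)}{s_1^2}\ne0,\qquad
c_1=\frac{q\,s_2\,(s_1^2-s_0s_2)}{s_1}\neq0. \qedhere
\]
\end{proof}

\begin{defn}
For a simple graph $G=(V,E)$, let $(G^*,t^*)$ be the vertex-weighted graph obtained by replacing every edge with the link of Lemma~\ref{lem:forbid}, and giving each $v\in V$ the weight
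\[
t^*_v=q\,(c_1/c_0)^{\deg_G(v)}.
\]
\end{defn}

The graph $G^*$ is simple and bipartite, with $V$ contained in one side. It is planar if $G$ is. If $G$ has bounded degree, then so does $G^*$, and $t^*$ takes a bounded number of values.

\begin{prop}\label{prop:independent}
If $G$ has $I(G)$ independent sets, then
\[
\Xi(G^*,t^*)=I(G)\cdot c_0^{|E|}\prod_{v\in V}t^*_v .
\]
\end{prop}

\begin{proof}
Group the states of $G^*$ according to the set $U\subseteq V$ of original vertices that are present. Suppose that $U$ contains both ends of an edge. In the corresponding link, the states that connect the terminals have total reduced weight zero, and so do those that separate them. Such a set $U$ contributes nothing.

If $U$ is independent, then its vertices lie in distinct components of every state. Its contribution is
\[
c_0^{|E|}\prod_{v\in U}q\,(c_1/c_0)^{\deg_G(v)}\prod_{v\in V\setminus U}t^*_v
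=c_0^{|E|}\prod_{v\in V}t^*_v. \qedhere
\]
\end{proof}

\section{From vertex weights to rooted graphs}\label{sec:rooted}

We now try to simulate arbitrary vertex weights by attaching rooted graphs. Whether this succeeds depends on the ratios that are available.

\begin{defn}
Let $R\subseteq K\cup\{\infty\}$ be the set of ratios of simple planar bipartite rooted graphs. The point $(x,y,z)$ is \emph{flexible} if $R$ contains an element of $K^\times$ that is not a root of unity. Otherwise it is \emph{rigid}.
\end{defn}

\begin{lem}\label{lem:closure}
The set $R$ contains $1$, and it is closed under multiplication by elements of $R\cap K^\times$. It is also closed under the M\"obius transformation
\[
f(r)=\frac{h+(q+y)r}{h+qr}.
\]
\end{lem}

\begin{proof}
A single vertex has ratio $1$. Identifying the roots of two graphs multiplies their values of $a$ and their values of $b$. By Lemma~\ref{lem:links}, joining a new root to the old one by an edge applies $f$ to the ratio. The underlying linear map has determinant $hy\neq0$. Both constructions preserve the class of simple planar bipartite graphs.
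\end{proof}

\begin{example}
At $(x,y,z)=(0,-1,1)$ we have $q=-1$, $h=1$ and $f(r)=(1-2r)/(1-r)$. The paths on one, two and three vertices, rooted at an end, have ratios $1$, $\infty$ and $2$. This point is flexible.
\end{example}

The next lemma will let us generate many ratios while keeping degrees bounded.

\begin{lem}\label{lem:orbit}
Let $\phi$ and $\psi$ be fixed M\"obius transformations over $K$, and let $r\in K$ have an infinite orbit under $\psi\phi^{-1}$. In time polynomial in $L$, one can find $L$ words in $\phi$ and $\psi$, each of length less than $L$, that send $r$ to distinct points.
\end{lem}

\begin{proof}
Suppose that a finite set containing $r$ is mapped into itself by $\phi$ and by $\psi$. Then both maps permute it, and hence so does $\psi\phi^{-1}$, contrary to the hypothesis. So, starting from $\{r\}$, we can always find a new point by applying $\phi$ or $\psi$ to a point already found. The coordinates of the first $L$ points have $O(L)$ bits.
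\end{proof}

\begin{prop}\label{prop:interpolation}
Suppose that $(x,y,z)$ is flexible. Let $G$ be a graph, let $V_1,\dots,V_m$ be a partition of its vertex set, and let $t$ be a system of weights in $K$ that is constant on each $V_j$. Put $N=\prod_j(|V_j|+1)$.

Then $\Xi(G,t)$ can be computed from $N$ evaluations of $\xi$, in time polynomial in $N$ and the size of the input. Each evaluation is on a graph obtained from $G$ by attaching, at each vertex of each $V_j$, a simple planar bipartite rooted graph with $O(|V_j|)$ vertices and bounded degree.
\end{prop}

\begin{proof}
Fix a simple planar bipartite rooted graph $H_0$ whose ratio $r_0\in K^\times$ is not a root of unity. Consider two operations on rooted graphs. The first joins a new root to the old one. The second does the same and then attaches $H_0$ at the new root. They act on ratios by $\phi=f$ and $\psi=r_0f$, and the orbit of $1$ under $\psi\phi^{-1}$ is infinite.

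Apply Lemma~\ref{lem:orbit} with $L=|V_j|+3$, starting from a single vertex, and discard the ratios $0$ and $\infty$. We obtain a list of $|V_j|+1$ rooted graphs with distinct ratios in $K^\times$, together with their values of $a$ and $b$. These graphs have $O(|V_j|)$ vertices, and their degrees exceed the maximum degree of $H_0$ by at most two.

Let $F(\tau_1,\dots,\tau_m)$ be the value of $\Xi$ on $G$ when the vertices of $V_j$ have weight $\tau_j$. This is a polynomial of degree at most $|V_j|$ in $\tau_j$. Choose $H_j$ from the $j$th list, and form $G'$ by attaching $H_j$ at every vertex of $V_j$, for every $j$. By Lemma~\ref{lem:states},
\[
\xi(G')=F\!\left(\frac{h\,a(H_1)}{b(H_1)},\dots,\frac{h\,a(H_m)}{b(H_m)}\right)\prod_{j=1}^m b(H_j)^{|V_j|}.
\]
As $h\neq0$, the $N$ choices give the values of $F$ on a grid with $|V_j|+1$ points in the $j$th direction. We interpolate $F$, and evaluate it at the given weights.
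\end{proof}

It remains to find the rigid points. Besides the operations of Lemma~\ref{lem:closure}, the proof uses only even cycles and the graphs $K_{2,k}$.

\begin{thm}\label{thm:rigid}
If $(x,y,z)$ is rigid, then $q=1$, $y=-2$ and $h^4=1$.
\end{thm}

\begin{proof}
A number field contains finitely many roots of unity, so $R$ is finite. By Lemma~\ref{lem:closure}, the set $\mu=R\cap K^\times$ is a finite group, and $f$ permutes $R$. Since $f(0)=1\in R$, it follows that $0\in R$. Put
\[
\gamma=1+y\qquad\text{and}\qquad\rho=f(1)=\frac{x+y}{x}\in R.
\]
Neither of these equals $1$, because $y\ne0$.

For $k\ge1$, let $\Theta_k$ consist of $k$ two-edge paths joined in parallel, rooted at one terminal. By Lemma~\ref{lem:links},
\begin{equation}\label{eq:theta}
\begin{aligned}
a(\Theta_k)&=h\,x^k+q\,(x+y)^k,\\
b(\Theta_k)&=h\,(x+y)^k+(q-1)(x+2y)^k+(x+2y+y^2)^k .
\end{aligned}
\end{equation}
We will prove four statements, which together give the theorem.
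\begin{enumerate}[(i)]
\item If $\rho=0$, then $q=1$, $y=-2$ and $h=1$.
\item If $\rho\neq0$, then $q=1$.
\item If $\rho=\infty$, then $y=-2$ and $h=-1$.
\item If $\rho\in\mu$, then $y=-2$ and $h^2=-1$.
\end{enumerate}

We begin with (i). Here $x=-y$, so $q+y=-h$. Setting $\sigma=q/h$, we have
\[
f(r)=\frac{1-r}{1+\sigma r}\qquad\text{and}\qquad 1+\sigma=-\frac yh\neq0 .
\]
By \eqref{eq:theta}, the ratio of $\Theta_k$ is
\begin{equation}\label{eq:theta-zero}
(-1)^k\,\frac{q-1+\gamma^k}{h}.
\end{equation}
It takes finitely many values, so $\gamma$ is zero or a root of unity.

Next consider the rooted cycle of length $2\ell$, for $\ell\ge2$, as a ring of $\ell$ two-edge paths with the root at a terminal. Each path has signature $(-y,0,y,y+y^2)$. Since $s_1=0$, we need only consider states in which the $\ell$ terminals are all absent or all present. The former give $a=h^{\ell-1}(-y)^\ell$. In the latter, each path contributes $y^2$ if it connects its terminals and $y$ if it does not. If $j<\ell$ paths connect their terminals, then $\ell-j$ components contain a terminal, and if $j=\ell$ then one does. Hence
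\[
b=\frac{y^\ell}{q}\Bigl((q+y)^\ell+(q-1)y^\ell\Bigr),\qquad
\frac ba=\frac{1+(q-1)(1+\sigma)^\ell}{\sigma}.
\]
These ratios also take finitely many values. Therefore
\begin{equation}\label{eq:either}
q=1\quad\text{or}\quad 1+\sigma\text{ is a root of unity.}
\end{equation}

Suppose that $\gamma=0$. Then $h=1-q$, so $q\neq1$, and $\theta=1+\sigma$ is a root of unity. Taking $k=2$ in \eqref{eq:theta-zero} shows that $-1\in R$. Thus $f(-1)=2/(2-\theta)$ belongs to $\mu$, and $|2-\theta|=2$. This gives $\theta+\bar\theta=1/2$, which is impossible because $\theta+\bar\theta$ is an algebraic integer.

So $\gamma$ is a root of unity. Choosing an even $k$ with $\gamma^k=1$ in \eqref{eq:theta-zero} shows that $\sigma\in\mu$. Then $f(\sigma^{-1})=(1-\sigma^{-1})/2$ lies in $R$, and so has modulus $0$ or $1$. This forces $\sigma=\pm1$, and $\sigma=-1$ has been excluded. Thus $\sigma=1$, and \eqref{eq:either} gives $q=1$. Finally $h=q/\sigma=1$ and $y=-q-h=-2$, proving (i).

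For (ii), we have either $x=0$ or $\rho\in\mu\setminus\{1\}$, and in both cases $x+y\ne0$. Put
\[
\lambda=\frac{x+2y}{x+y}\qquad\text{and}\qquad\delta=\frac{x+2y+y^2}{x+y}.
\]
Then $\lambda=2$ in the first case and $\lambda=2-\rho^{-1}$ in the second, so $|\lambda|>1$. Let $M=|\mu|$. For positive multiples $k$ of $M$, equation \eqref{eq:theta} gives $a(\Theta_k)=c\,(x+y)^k$, where $c=q$ in the first case and $c=x$ in the second. As $c\neq0$, the ratio of $\Theta_k$ is $\bigl(h+(q-1)\lambda^k+\delta^k\bigr)/c$. Consequently the sequence
\[
w_j=(q-1)\lambda^{Mj}+\delta^{Mj}\qquad(j\ge1)
\]
is bounded. So is the sequence
\[
w_{j+1}-\delta^Mw_j=(q-1)(\lambda^M-\delta^M)\lambda^{Mj},
\]
and therefore $q=1$ or $\lambda^M=\delta^M$. The second possibility would make $w_j=q\lambda^{Mj}$ unbounded. This proves (ii).

For (iii), we have $x=0$ and $q=1$, so $h=-1$ and $\delta=2+y$. By \eqref{eq:theta}, the ratio of $\Theta_k$ is $\delta^k-1$ for every $k\ge1$. Thus $\delta$ is zero or a root of unity, and we must rule out the roots of unity. If $\delta$ is one of them and $\delta\neq1$, then $\delta-1\in\mu$, so $|\delta|=|\delta-1|=1$. Then $\delta^3=-1$ and $\Theta_3$ has ratio $-2$, a contradiction.

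If $\delta=1$, then $y=-1$. Summing over $A$ shows that a set $U$ of present vertices contributes only if it is independent, and then it contributes a factor $-1$ for each absent vertex. For the rooted $6$-cycle, listing by size the independent sets of the paths on five and on three vertices gives
\[
a=-(1-5+6-1)=-1\qquad\text{and}\qquad b=-(1-3+1)=1 .
\]
Hence $-1\in R$, and so $f(-1)=1/2\in R$, again a contradiction. We conclude that $\delta=0$, proving (iii).

For (iv), we have $q=1$ and $x=h+1\neq0$, and the group $\mu$ is nontrivial. For $\zeta\ne1$, define the M\"obius transformation
\[
f_\zeta(r)=\frac{h+\zeta r}{h+r}=1+(\zeta-1)\frac{r}{h+r},
\]
so that $f=f_\gamma$. Put
\begin{equation}\label{eq:eta}
\eta=\frac{x\,(x+2y+y^2)}{(x+y)^2}=\frac{(h+1)(h+\gamma^2)}{(h+\gamma)^2}.
\end{equation}
The numerator and denominator differ by $hy^2$, so $\eta\neq1$.

Let $k\ge1$ satisfy $\eta^k\ne1$, and let $r\in R$. At the second terminal of $\Theta_k$, attach a rooted graph whose ratio is $\rho^{-k}r\in R$. The linear map in Lemma~\ref{lem:links}(c) is invertible because $\eta^k\neq1$, and the resulting ratio is
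\[
\frac{h\,(x+y)^k+(x+2y+y^2)^k\rho^{-k}r}{h\,x^k+(x+y)^k\rho^{-k}r}=\rho^k f_{\eta^k}(r).
\]
Hence $f_{\eta^k}$ permutes $R$. So does $f_{\eta^k}\circ f^{-1}$, which is the affine map
\[
r\longmapsto 1+\kappa\,(r-1),\qquad\text{where }\kappa=\frac{\eta^k-1}{\gamma-1}.
\]
This map fixes $\infty$, so it permutes $\mu\cup\{0\}$. The elements of that set sum to zero, and their images sum to $(|\mu|+1)(1-\kappa)$. Thus $\kappa=1$.

We have shown that $\eta^k\in\{1,\gamma\}$ for all $k\ge1$. Taking $k=1$ gives $\eta=\gamma$, and taking $k=2$ then gives $\gamma\in\{0,-1\}$. If $\gamma=0$, then \eqref{eq:eta} says that $(h+1)h=0$, which is false. So $\gamma=-1$, and \eqref{eq:eta} becomes $(h+1)^2=-(h-1)^2$. That is, $y=-2$ and $h^2=-1$, proving (iv).
\end{proof}

\section{The dichotomy}\label{sec:main}

We now allow $(x,y,z)$ to be any algebraic point, and assemble the classification. The four points left over by Theorem~\ref{thm:rigid} are handled by the standard algorithm for quadratic Gauss sums (see, for instance, the treatment of affine functions in \cite{clx}). We include the argument for completeness.

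\begin{lem}\label{lem:gauss}
If $h^4=1$, then $\xi(G;1+h,-2,2h)$ can be computed in polynomial time.
\end{lem}

\begin{proof}
Here $q=1$ and $1+y=-1$, so Lemma~\ref{lem:states} gives
\[
\xi(G)=\sum_{U\subseteq V}h^{|V\setminus U|}(-1)^{|E(G[U])|}.
\]
Up to a known constant, this is a sum over $u\in\{0,1\}^V$ of a function of the form
\begin{equation}\label{eq:affine}
i^{\,\sum_v a_vu_v}\,(-1)^{\sum_{v<w}b_{vw}u_vu_w}
\end{equation}
with integer coefficients. Let $\ell$ be an affine function of $u$ with integer coefficients. Its residue modulo $2$, regarded as an element of $\{0,1\}$, is congruent to $\ell^2$ modulo $4$. Moreover, $i^{\ell^2}$ is a constant times a function of the form \eqref{eq:affine}.

Summing \eqref{eq:affine} over one variable $u_v$ produces a factor $1+i^{a_v}(-1)^\ell$, where $\ell$ is linear in the other variables. If $a_v$ is odd, this factor equals $(1+i^{a_v})\,i^{-a_v\ell^2}$. If $a_v$ is even, it is twice the indicator of an affine equation modulo $2$. Either that indicator is constant, or we can solve the equation for one variable and substitute, using the previous paragraph. In every case we are left with a known constant times a sum of the same form in fewer variables.
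\end{proof}

\begin{defn}
A point $(x,y,z)$ is \emph{special} if it satisfies one of the following conditions.
\begin{enumerate}[(a)]
\item $z=-xy$.
\item $z=0$ and $x=1$.
\item $z=0$, and $(x,y)$ is one of
\[
(2,-1),\quad (2,-2),\quad (2,-1\pm i),\quad (3,\omega^{\pm1}-1),\quad (4,-2).
\]
\item $(x,y,z)$ is one of
\[
(2,-2,2),\quad (0,-2,-2),\quad (1+i,-2,2i),\quad (1-i,-2,-2i).
\]
\end{enumerate}
It is \emph{planar-special} if it is special, or if $(x,z)=(2,0)$, or if $x=y=0$.
\end{defn}

\begin{thm}\label{thm:main}
Let $x$, $y$ and $z$ be complex algebraic numbers.
\begin{enumerate}
\item Evaluating $\xi$ at $(x,y,z)$ takes polynomial time if the point is special, and is \sP-hard otherwise.
\item For planar graphs, it takes polynomial time if the point is planar-special, and is \sP-hard otherwise.
\item If $z\neq0$ and the point is not planar-special, then it is \sP-hard for simple planar bipartite graphs whose degrees are bounded by a constant depending only on the point.
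\end{enumerate}
\end{thm}

\begin{proof}
If $z=-xy$, then $\xi(G)=x^{|V|}$, so assume that $xy+z\neq0$. There are four cases.

Suppose first that $z=0$, so that $xy\neq0$. By \eqref{eq:tutte}, evaluating $\xi$ is equivalent to evaluating the Tutte polynomial at the point $(X,Y)$ with $x=(X-1)(Y-1)$ and $y=Y-1$. The two curves in Theorem~\ref{thm:tutte} become the lines $x=1$ and $x=2$. The point $(X,Y)=(1,1)$ does not occur, and the other seven points become those of condition (c). This proves (1) and (2) in this case.

Suppose next that $x=y=0$, so that $z\ne0$. By \eqref{eq:matching}, $\xi(G)$ vanishes when $|V|$ is odd, and otherwise equals $z^{|V|/2}$ times the number of perfect matchings. Theorem~\ref{thm:perfect} gives both (1) and (2).

Now suppose that $y=0$ and $xz\ne0$. For a tree $H$ with root $o$, put $\alpha=\xi(H-o)$ and $\alpha'=\xi(H)$. Form $G'$ by attaching $H$ at every vertex of $G$. In \eqref{eq:matching}, the copy of $H$ at $v$ contributes $\alpha$ if $v$ is covered by an edge of $G$, and $\alpha'$ if it is not. So, when $\alpha\neq0$,
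\[
\xi(G';x,0,z)=\alpha^{|V|}\,\xi(G;\alpha'/\alpha,0,z).
\]
A single vertex has $(\alpha,\alpha')=(1,x)$. Joining a new root to the old one replaces $(\alpha,\alpha')$ by $(\alpha',x\alpha'+z\alpha)$, and adding a leaf at the root replaces it by $(x\alpha,x\alpha'+z\alpha)$. Thus the first operation, and the first followed by the second, act on $\alpha'/\alpha$ by
\[
\phi(r)=x+z/r\qquad\text{and}\qquad\psi(r)=\phi(r)+z/x .
\]
Since $\psi\phi^{-1}$ is a nonzero translation, Lemma~\ref{lem:orbit} provides $|V|+1$ trees, with $O(|V|)$ vertices and degrees at most three, for which the values $\alpha'/\alpha$ are finite and distinct. Interpolation recovers $\xi(G;\tau,0,z)$ as a polynomial in $\tau$, and hence the number of matchings of $G$. By Theorem~\ref{thm:vadhan} this proves (3), and with it (1) and (2).

Finally, suppose that $yz\neq0$, and define $q$ and $h$ as in Section~\ref{subsec:weights}. The points of condition (d) are exactly those with $q=1$, $y=-2$ and $h^4=1$, and Lemma~\ref{lem:gauss} applies to them. Every other point is flexible by Theorem~\ref{thm:rigid}. Let $G$ be a simple planar graph of bounded degree. Proposition~\ref{prop:independent} recovers $I(G)$ from $\Xi(G^*,t^*)$, and $t^*$ takes a bounded number of values. Partition the vertices of $G^*$ according to their weights. Proposition~\ref{prop:interpolation} then computes $\Xi(G^*,t^*)$ in polynomial time from evaluations of $\xi$ on simple planar bipartite graphs of bounded degree. Theorem~\ref{thm:vadhan} again gives (3), and so (1) and (2).
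\end{proof}

The sum \eqref{eq:subset} has $2^{|E|}$ terms. Combining our reduction with Curticapean's block interpolation \cite{curticapean} shows that this exponential behavior is probably unavoidable. We use the following result from that paper: under the counting exponential time hypothesis $\#\mathrm{ETH}$, there is an $\epsilon>0$ such that the independent sets of simple graphs with $n$ vertices and $O(n)$ edges cannot be counted in time $O(2^{\epsilon n})$.

\begin{cor}
Assume $\#\mathrm{ETH}$. If $yz\neq0$ and $(x,y,z)$ is not special, then $\xi$ cannot be evaluated at $(x,y,z)$ in time $2^{o(|V|+|E|)}$, even for simple bipartite graphs.
\end{cor}

\begin{proof}
The point is flexible. If $G$ has $n$ vertices and $O(n)$ edges, then $G^*$ has size $O(n)$. The graph $G$ has $O(\sqrt n)$ distinct degrees, so $t^*$ takes $O(\sqrt n)$ values. For a fixed $L$, we can therefore partition the vertices of $G^*$ into $O(n/L+\sqrt n)$ sets of size at most $L$, with $t^*$ constant on each.

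Proposition~\ref{prop:interpolation} now applies with $N\le(L+1)^{O(n/L+\sqrt n)}$, and it evaluates $\xi$ on simple bipartite graphs of size $O(Ln)$. An algorithm as in the statement would compute $I(G)$ in time $2^{O(n\log(L+1)/L)+o(n)}$. For large $L$ this contradicts the result quoted above.
\end{proof}

\section{Examples}\label{sec:examples}

We close by reading off the classification for three specializations of $\xi$.

\subsection{The bivariate chromatic polynomial}
For integers $m\ge q\ge0$, let $P(G;m,q)$ count the colorings of the vertices of $G$ by $1,\dots,m$ in which each of the first $q$ color classes is independent. This is the polynomial of \cite{dpt}, and
\[
P(G;m,q)=\xi(G;m,-1,m-q)
\]
by \cite{agm}. Restricting Theorem~\ref{thm:main} to the plane $y=-1$ extends Hoffmann's work on this polynomial \cite{hoffmann} to complex points and planar graphs.

\begin{cor}
Let $m$ and $q$ be algebraic numbers. Computing $P(G;m,q)$ takes polynomial time if $q=0$ or $m=q\in\{1,2\}$. Otherwise it is \sP-hard, even for planar graphs.
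\end{cor}

\subsection{Edge covers}
Setting $x=0$ and $z=y$ in \eqref{eq:subset} leaves $\sum_Ay^{|A|}$, where $A$ runs over the edge sets that cover every vertex. This is the edge cover polynomial of $G$. The line $(0,y,y)$ contains two special points, and no other planar-special points.

\begin{cor}
Evaluating the edge cover polynomial at an algebraic number $y$ takes polynomial time if $y\in\{0,-2\}$. Otherwise it is \sP-hard for simple planar bipartite graphs of bounded degree.
\end{cor}

\begin{example}
The edge cover polynomial of a triangle is $3y^2+y^3$, which equals $4$ at $y=-2$. The Gauss sum of Lemma~\ref{lem:gauss} with $h=-1$, grouped by the size of $U$, is $-1+3+3-1=4$.
\end{example}

\subsection{Boolean numbers}
Ragnarsson and Tenner \cite{rt-homotopy} proved that the boolean complex of a simple graph $G$ is homotopy equivalent to a wedge of spheres. The number of spheres is the \emph{boolean number} $\beta(G)$. They showed that it vanishes on nonempty edgeless graphs and that, with the value $1$ assigned to the empty graph,
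\[
\beta(G)=\beta(G-e)+\beta(G/e)+\beta(G\dagger e),
\]
where parallel edges are merged after the contraction. When $y=-1$, merging parallel edges does not change \eqref{eq:subset}. Comparison with \eqref{eq:recurrence} therefore gives the known identity (see \cite{ckrt})
\[
\beta(G)=(-1)^{|V|}\,\xi(G;0,-1,1).
\]

\begin{cor}
Computing the boolean number is \sP-complete for simple planar bipartite graphs of bounded degree.
\end{cor}

\begin{proof}
The point $(0,-1,1)$ is not planar-special, so Theorem~\ref{thm:main} gives hardness. Membership in \sP\ follows from a formula in \cite[Section 3]{rt-homology}. Order the vertices linearly. For a permutation $w$ of $V$ and a vertex $v$, let $k,\ell\ge1$ be least such that $w^k(v)\le v$ and $w^{-\ell}(v)\le v$. Then $\beta(G)$ is the number of $w$ such that, for every $v$, the vertex $w^{-\ell}(v)$ has a neighbor among $v,w(v),\dots,w^{k-1}(v)$. This condition can be checked in polynomial time.
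\end{proof}

\end{document}
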